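\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\tilde H}

\begin{document}

\begin{center}
{\large\bf On instability of anisotropic exponential cosmological
solutions with non-static volume factor in the Einstein-Gauss-Bonnet
and Lovelock models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vacuum solutions with scale factors $a_i\sim\exp(v_it)$, $i=1,\dots,n$,
and $K(v)=\sum_iv_i\neq0$ are studied in $(n+1)$-dimensional Lovelock
gravity, $n>3$. In the Einstein-Gauss-Bonnet (EGB) model they are known
to be linearly stable among diagonal homogeneous metrics if $K(v)>0$ and
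a non-degeneracy restriction R holds. We prove that these two conditions
are necessary and sufficient for non-linear stability in that class, in
any Lovelock model. When non-diagonal metrics are admitted, only the
isotropic solutions remain stable. The main result concerns inhomogeneous
perturbations. In the EGB model, every anisotropic $v$ obeying R has a
neighbourhood in which all other diagonal solutions are unstable in the
sense of Hadamard: gauge-invariant linear perturbations grow at a rate
proportional to the wave number. This holds for all dimensions and
couplings, including the range where the tensor modes of the factor
spaces are well behaved. Under an explicit additional restriction it
holds in all Lovelock models.
\end{abstract}

\section{Introduction}

We deal with vacuum gravity in $D=n+1>4$ dimensions, described by the
Lovelock action \cite{Lov}
\begin{equation}\label{action}
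S=\int d^Dz\sqrt{|g|}\sum_{0\le q\le n/2}\frac{\alpha_q}{2^q}\,
\delta^{a_1\dots a_{2q}}_{b_1\dots b_{2q}}
R^{b_1b_2}_{a_1a_2}\cdots R^{b_{2q-1}b_{2q}}_{a_{2q-1}a_{2q}} .
\end{equation}
The Einstein-Gauss-Bonnet (EGB) model is the case $\alpha_0=-2\Lambda$,
$\alpha_1=1$, $\alpha_2=\alpha\ne0$, with no higher terms. For the metrics
\begin{equation}\label{diag}
g=-dt\otimes dt+\sum_{i=1}^na_i^2(t)\,dy^i\otimes dy^i
\end{equation}
the field equations form an autonomous system for the Hubble-like
parameters $h_i=\dot a_i/a_i$. Its fixed points $h=v$ are the exponential
solutions. Throughout the paper the volume factor is non-static:
\begin{equation}\label{K}
K(v)=\sum_{i=1}^nv_i\neq0 .
\end{equation}
Anisotropic fixed points split the space into isotropic factors
\cite{CPT}, some of which may contract. For this reason they serve as
models of dynamical compactification.

Their linear stability within the class \eqref{diag} was examined by
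Pavluchenko \cite{Pav} for the quadratic and cubic models with $D\le8$.
Ivashchuk \cite{Iv} proved for the EGB model in any dimension that, under
a restriction R (see \eqref{R} below), a fixed point is linearly stable in
this class if $K(v)>0$ and unstable if $K(v)<0$. This criterion has been
applied to many families of solutions, e.g.\ in \cite{EI1,IK,EI2}. It
agrees with numerical evolution of diagonal metrics \cite{CT} and remains
in use \cite{MT}.

Less is known outside the class \eqref{diag}. The closest work we know of
is that of De Felice and Larrouturou \cite[Sec.~V\,A]{DL}. They considered
EGB solutions with a $3$-dimensional and an $l$-dimensional flat factor,
with Hubble-like parameters $H>0$ and $\tH<0$, and computed the
transverse traceless modes of each factor. Both are free of ghosts for
\begin{equation}\label{window}
-\frac{2}{l-2}<\frac{\tH}{H}<-\frac1{l-1},
\end{equation}
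which is compatible with $K(v)>0$. Such solutions thus appeared to be
stable, although their speed of gravitational waves disagrees with
observations. Loss of hyperbolicity in Lovelock gravity was found earlier
for certain small black holes \cite{RTW} and certain isotropic cosmologies
\cite{PR}.

Here we prove the following statements.
\begin{itemize}
\item[(i)] In any Lovelock model a fixed point is non-linearly stable in
the class \eqref{diag} if and only if $K(v)>0$ and R holds
(Proposition 3).
\item[(ii)] Among all metrics with spatial part $g_{ij}(t)$ it is stable
if and only if, in addition, it is isotropic (Proposition 4).
\item[(iii)] In the EGB model every anisotropic fixed point obeying R has
a punctured neighbourhood in which the linearized Cauchy problem is
ill-posed on \emph{every} solution \eqref{diag}. The same is true in any
Lovelock model under the restriction \eqref{Wcond} (Proposition 5).
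\end{itemize}
The main result is (iii). It shows that each solution attracted to an
anisotropic fixed point which is stable in the sense of \cite{Iv} becomes
violently unstable on its way there. The range \eqref{window} is no
exception. The reason is a scalar wave which propagates obliquely to the
factor spaces and is not seen in the tensor sectors.

In Section 2 we write down the equations and their linearization.
Section 3 treats homogeneous perturbations and Section 4 inhomogeneous
ones. Section 5 contains examples.

\section{The model}

\subsection{The set-up}

Each coordinate $y^i$ runs over $\R$ or $S^1$. The indices $a,b,c,\dots$
take the values $0,\dots,n$, and $i,j,k$ the values $1,\dots,n$. The field
equations are
\begin{equation}\label{eom}
\cE^a_b\equiv\sum_q\frac{\alpha_q}{2^{q+1}}\,
\delta^{a\,a_1\dots a_{2q}}_{b\,b_1\dots b_{2q}}
R^{b_1b_2}_{a_1a_2}\cdots R^{b_{2q-1}b_{2q}}_{a_{2q-1}a_{2q}}=0,
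\end{equation}
and $\nabla_a\cE^a_b=0$ identically. From now on all sums are written
explicitly.

The curvature of \eqref{diag} is
$R^{ab}_{cd}=\kappa_{ab}\delta^{ab}_{cd}$, where
\begin{equation}\label{kappa}
\kappa_{ij}=h_ih_j,\qquad \kappa_{0i}=\dot h_i+h_i^2 .
\end{equation}
Let $M_q(a,b,\dots)$ be the sum of the products
$\kappa_{c_1d_1}\cdots\kappa_{c_qd_q}$ over all sets of $q$ disjoint
unordered pairs of indices which avoid $a,b,\dots$; here $M_0=1$. Put
$c_q=2^{q-1}q!\,\alpha_q$. Then $\cE^a_b$ is diagonal and
\begin{equation}\label{match}
\cE^a_a=\sum_qc_qM_q(a).
\end{equation}
Denote by $e_q$ the elementary symmetric polynomials and define
\begin{equation}\label{F}
F(h)=\sum_q(2q-3)!!\,c_q\,e_{2q}(h),\qquad
p_i=\frac{\partial F}{\partial h_i},\qquad
F_{ij}=\frac{\partial^2F}{\partial h_i\partial h_j},
\end{equation}
with $(-1)!!=1$ and $(-3)!!=-1$. A set of $2q$ indices has $(2q-1)!!$
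pairings, and
$e_1e_{2q-1}=2q\,e_{2q}+\sum_jh_j^2\,\partial e_{2q-1}/\partial h_j$.
Hence \eqref{match} gives the well-known cosmological equations
(cf.\ \cite{DF}) in the form
\begin{align}
\cE^0_0&=E(h)\equiv\sum_ih_ip_i-F=0,\label{con}\\
\cE^i_i&=\dot p_i+Kp_i-F=0,\label{dyn}
\end{align}
where $K=\sum_ih_i$. The restriction R reads
\begin{equation}\label{R}
({\rm R})\qquad\det\big(F_{ij}(v)\big)\neq0 .
\end{equation}
In the EGB model $F=\Lambda+e_2+4\alpha e_4$, and $-2F_{ij}$ is the matrix
$L_{ij}$ of \cite{Iv}.

\subsection{Useful relations}

For distinct $a,b,c$ we put
\begin{equation}\label{W}
W_{abc}=\sum_{q\ge1}c_qM_{q-1}(a,b,c),
\end{equation}
and we put $W_{abc}=0$ if two indices coincide. These quantities are
totally symmetric, and
\begin{equation}\label{W0}
W_{0ij}=F_{ij}.
\end{equation}
Let us vary \eqref{eom} about a metric \eqref{diag}. Each unvaried
curvature factor removes one pair of indices from the Kronecker symbol,
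which leaves
$\delta\cE^a_b=\frac14\sum_{c,d,e,f}W_{acd}\,\delta^{acd}_{bef}\,
\delta R^{ef}_{cd}$. In other words,
\begin{equation}\label{lin}
\delta\cE^a_a=\sum_{c<d}W_{acd}\,\delta R^{cd}_{cd},\qquad
\delta\cE^a_b=-\sum_cW_{abc}\,\delta R^{ac}_{bc}\quad(a\ne b).
\end{equation}

The polynomial $F$ is symmetric and is affine in each variable. Therefore
\begin{equation}\label{pp}
p_i-p_j=(h_j-h_i)F_{ij}.
\end{equation}
Sorting the terms of \eqref{match} by the index paired with $i$ or $j$,
we get
\begin{equation}\label{EE}
\cE^j_j-\cE^i_i=(\kappa_{0i}-\kappa_{0j})F_{ij}
+(h_i-h_j)\sum_kh_kW_{ijk}.
\end{equation}
For any constant $h=v$ the left-hand side is $K(v_i-v_j)F_{ij}$, by
\eqref{dyn} and \eqref{pp}. Cancelling $v_i-v_j$ in this polynomial
identity, we obtain the sum rule
\begin{equation}\label{sum}
\sum_kv_kW_{ijk}(v)=\big(K(v)-v_i-v_j\big)F_{ij}(v),
\end{equation}
which holds also when $v_i=v_j$.

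For the EGB model, let $u$ be the vector $v$ with three distinct entries
$i,j,k$ deleted. Then
\begin{align}
F_{ij}(v)&=1+4\alpha\,[e_2(u)+v_ke_1(u)],\label{FGB}\\
W_{ijk}(v)&=1+4\alpha\,[e_2(u)+|u|^2]
=1+2\alpha\,[e_1(u)^2+|u|^2].\label{WGB}
\end{align}

\subsection{Solutions with constant $h_i$}

Let $v$ be a fixed point obeying \eqref{K}. A \emph{block} is a maximal
set of indices with equal $v_i$. By symmetry, $F_{ij}(v)$ has one and the
same value $f_A$ for all $i\neq j$ in a block $A$.

\medskip\noindent{\bf Proposition 1.} {\em All $p_i(v)$ are equal, and
$F_{ij}(v)=0$ whenever $v_i\ne v_j$. The restriction {\rm R} holds if and
only if each block $A$ has at least two elements and $f_A\neq0$. If\/
{\rm R} fails, the matrix $(F_{ij}(v))$ has a zero row.}

\medskip\noindent{\bf Proof.} Eq.~\eqref{dyn} gives $p_i=F/K$, and then
\eqref{pp} shows that $(F_{ij}(v))$ is block-diagonal. A block of size one
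is zero. A block of size $m\ge2$ has the entries $f_A(1-\delta_{ij})$ and
the eigenvalues $-f_A$ and $(m-1)f_A$. This proves the claim. (For two
blocks in the EGB model see \cite{Iv}.) \hfill$\Box$

\medskip
Solutions with two blocks, of sizes $m$ and $l=n-m$, are written as
\begin{equation}\label{two}
v=(H,\dots,H,\tH,\dots,\tH),\qquad H\neq\tH,
\end{equation}
with indices $\mu,\nu\le m$ and $\beta,\gamma>m$. We shall also use the
restriction
\begin{equation}\label{Wcond}
({\rm W})\qquad W_{ijk}(v)\neq0\quad
\text{for all distinct $i,j,k$ with $v_i\neq v_j$}.
\end{equation}

\noindent{\bf Proposition 2.} {\em In the EGB model an anisotropic fixed
point obeying \eqref{K} and\/ {\rm R} either obeys\/ {\rm W} or is, up to
a permutation, of the form $(H,\dots,H,0,\dots,0)$.}

\medskip\noindent{\bf Proof.} Suppose that $v_i,v_j,v_k$ are pairwise
different. Then $F_{ij}=F_{ik}=0$, and \eqref{FGB} yields
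\begin{equation}\label{three}
e_1(u)=K-v_i-v_j-v_k=0,\qquad 2\alpha|u|^2=1 .
\end{equation}
Thus $\alpha>0$, and \eqref{WGB} is positive for all triples. In the case
\eqref{two} we subtract $F_{\mu\beta}=0$ from \eqref{WGB} and find
\begin{equation}\label{Wtwo}
W_{\mu\nu\beta}=4\alpha(l-1)\tH(\tH-H),\qquad
W_{\mu\beta\gamma}=4\alpha(m-1)H(H-\tH).
\end{equation}
Both numbers are non-zero unless $H\tH=0$. \hfill$\Box$

\section{Stability under homogeneous perturbations}

\subsection{Diagonal metrics}

We call $v$ stable in the class \eqref{diag} if all solutions to
\eqref{con}, \eqref{dyn} which start sufficiently close to $v$ stay in a
prescribed neighbourhood of $v$ at later times.

\medskip\noindent{\bf Proposition 3.} {\em In any Lovelock model a fixed
point obeying \eqref{K} is stable in the class \eqref{diag} if and only if
$K(v)>0$ and\/ {\rm R} holds. In that case each nearby solution exists for
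all $t\ge0$, and for some constant vector $C$
\begin{equation}\label{asym}
h(t)=v+Ce^{-K(v)t}+O\big(e^{-2K(v)t}\big).
\end{equation}}

\noindent{\bf Proof.} Let R hold. Then the $p_i$ are analytic coordinates
near $v$. Write $p_i=\bar p+\pi_i$ with $\sum_i\pi_i=0$, so that
$\pi(v)=0$. Since $dE=\sum_ih_i\,dp_i$, we have
$\partial E/\partial\bar p=K\neq0$. Hence $\pi$ is an analytic coordinate
on the surface $E=0$ near $v$. In particular, on this surface
\begin{equation}\label{dpi}
|h-v|\le{\rm const}\cdot\max_{i,j}|p_i-p_j| .
\end{equation}
Eqs.~\eqref{dyn} imply $\dot E=-KE$, so the surface is invariant. On it
they take the exact form
\begin{equation}\label{pi}
\dot\pi=-\big(K(v)+O(|\pi|)\big)\,\pi ,
\end{equation}
where the scalar factor in brackets is $K(h)$. If $K(v)<0$, each solution
with $\pi\ne0$ leaves a fixed neighbourhood of $v$. If $K(v)>0$, then
$\pi$ decays exponentially and $K(h)-K(v)$ is integrable in time.
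Integration of \eqref{pi} gives first $\pi=O(e^{-K(v)t})$ and then
\eqref{asym}.

Let R fail, and let the $j$-th row of $(F_{ij}(v))$ be zero. Put
$h_j=v_j+x(t)$ and $h_i=v_i$ for $i\neq j$. As $F$ is affine in $h_j$, all
$p_i$ keep their common value $\bar p$, while $F=F(v)+\bar px=\bar pK(h)$.
Thus \eqref{con} and \eqref{dyn} hold for an arbitrary function $x(t)$,
and $v$ is unstable. \hfill$\Box$

\medskip\noindent{\bf Remark 1.} {\em The linear term in \eqref{asym} is
the one found in \cite{Pav,Iv}. An undetermined Hubble-like parameter was
noticed in \cite{Pav} for solutions with a one-dimensional factor.}

\subsection{Non-diagonal metrics}

Now let
\begin{equation}\label{nondiag}
g=-dt\otimes dt+\sum_{i,j}g_{ij}(t)\,dy^i\otimes dy^j,\qquad
\cH^i_j=\tfrac12\sum_kg^{ik}\dot g_{kj}.
\end{equation}
The curvature is $R^{ij}_{kl}=\cH^i_k\cH^j_l-\cH^i_l\cH^j_k$,
$R^{0i}_{0j}=(\dot\cH+\cH^2)^i_j$, $R^{0i}_{jk}=0$. At a given moment
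choose an orthonormal basis in which $\cH={\rm diag}(h_i)$. The tensor
\eqref{eom} is affine in the components $R^{0i}_{0j}$, so \eqref{lin}
gives its dependence on $\dot\cH$ exactly. The field equations become
\begin{equation}\label{nd}
E(h)=0,\qquad \sum_jF_{ij}\dot\cH^j_j+Kp_i-F=0,\qquad
F_{ij}\dot\cH^i_j=0\quad(i\ne j).
\end{equation}
We define stability as before, measuring the distance to the exponential
solution by the invariant $|h-v|+({\rm tr}\,\dot\cH^2)^{1/2}$, with the
eigenvalues $h_i$ ordered as the $v_i$ are. Its two terms control the
curvature.

\medskip\noindent{\bf Proposition 4.} {\em In any Lovelock model a fixed
point obeying \eqref{K} is stable in the class \eqref{nondiag} if and only
if $v=(H,\dots,H)$, $H>0$ and\/ {\rm R} holds. If $v$ is anisotropic, then
for any $t_*>0$ there is a smooth solution on $t<t_*$ which coincides with
the exponential one for $t\le0$ and whose Kretschmann scalar diverges as
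$t\to t_*$.}

\medskip\noindent{\bf Proof.} Let $V={\rm diag}(v_i)$ and let $\Omega(t)$
be any smooth antisymmetric matrix. Define
\begin{equation}\label{rot}
(g_{ij})=\theta^{\sf T}\theta,\qquad \dot\theta=(V+\Omega)\theta,\qquad
\theta(0)={\rm diag}(a_i(0)).
\end{equation}
Then $\cH=\theta^{-1}V\theta$ and $\dot\cH=\theta^{-1}[V,\Omega]\theta$.
In the orthonormal basis given by $\theta$ we have $h=v$ and
$\dot\cH^i_j=(v_i-v_j)\Omega_{ij}$. By Proposition 1 all eqs.~\eqref{nd}
are satisfied. The Kretschmann scalar of this solution equals
\begin{equation}
4\sum_{i\le j}v_i^2v_j^2+8\sum_{i<j}(v_i-v_j)^2\,\Omega_{ij}^2(t).
\end{equation}
For anisotropic $v$ it remains to take $\Omega=0$ at $t\le0$ and
$\Omega_{ij}\to\infty$ as $t\to t_*$ for one pair with $v_i\neq v_j$.

Let $v$ be isotropic. The conditions $H>0$ and R are necessary by
Proposition 3. If they hold, then near $v$ the matrix $(F_{ij})$ is
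invertible and all its off-diagonal entries are non-zero. So the spatial
field equations, which are polynomial in $\cH$ and affine in $\dot\cH$,
determine $\dot\cH$ as an analytic function of $\cH$. A constant linear
change of the $y^i$ makes $g_{ij}(0)$ and $\cH(0)$ diagonal. By uniqueness
the solution stays diagonal, and Proposition 3 applies. \hfill$\Box$

\medskip\noindent{\bf Remark 2.} {\em It is known that Lovelock evolution
may break down where the time slices become characteristic \cite{TZ,CB}.
By Proposition 1 and \eqref{nd}, every slice of every anisotropic
exponential solution with $K\ne0$ is of this kind. This alone might be
regarded as a harmless degeneracy, since generic nearby solutions have
$F_{ij}\neq0$ for $i\ne j$ and evolve uniquely in the class
\eqref{nondiag}. The next section is about these nearby solutions.}

\section{Instability under inhomogeneous perturbations}

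\subsection{Growth of short waves}

We say that a solution \eqref{diag} is \emph{Hadamard unstable} at $t_0$
if there exist a wave vector ${\bf k}\neq0$ and constants $c,C,\tau>0$
with the following property. For all large integers $N$ the full system
$\delta\cE^a_b=0$ has a solution
$\delta g=\gamma_N(t)\cos(N{\bf k}\cdot y)$ on $[t_0,t_0+\tau]$ such that
\begin{equation}\label{Had}
|\gamma_N(t_0)|+|\dot\gamma_N(t_0)|\le CN,\qquad
\max_{[t_0,t]}|I_N|\ge c\,e^{cN(t-t_0)}-C
\end{equation}
for all $t$ in this interval. Here $I_N$ is a set of gauge-invariant
linear combinations of $\gamma_N$ and $\dot\gamma_N$ with coefficients
independent of $N$.

Any $C^s$ or local Sobolev norm of these initial data grows only as a
power of $N$. So in no gauge, and on no time interval however short, can
the perturbation be bounded by such a norm of its data.

We use an elementary version of a classical argument (cf.\ \cite{Lax}).

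\medskip\noindent{\bf Lemma 1.} {\em Let
$\dot x=(N\cA(t)+\mathcal B_N(t))x$, where the matrices are real and
continuous in $t$, and $\mathcal B_N$ is bounded uniformly in $N$. Let
$\cA(t_0)x_*=\lambda x_*$ with $\lambda>0$ and $x_*\neq0$. If
$x_N(t_0)\to x_*$, then $|x_N(t)|\ge c\,e^{cN(t-t_0)}$ on $[t_0,t_0+\tau]$
for some $c,\tau>0$ and all large $N$.}

\medskip\noindent{\bf Proof.} Choose $\rho\in(0,\lambda)$ which is not the
real part of an eigenvalue of $\cA(t_0)$. There is a quadratic form $Q$
whose derivative along the field $(\cA(t_0)-\rho)x$ is positive definite,
namely the difference of Lyapunov forms for the unstable and stable
subspaces. At $x_*$ this derivative is $2(\lambda-\rho)Q(x_*)$, so
$Q(x_*)>0$. Positive definiteness persists for
$\cA(t)+\mathcal B_N/N-\rho$ when $t-t_0$ is small and $N$ is large. Hence
$dQ(x_N)/dt\ge2\rho N\,Q(x_N)$, and the claim follows. \hfill$\Box$

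\subsection{Waves along a coordinate axis}

{\bf Lemma 2.} {\em If $F_{ij}W_{ijk}<0$ at $t_0$ for some distinct
$i,j,k$, the solution is Hadamard unstable at $t_0$.}

\medskip\noindent{\bf Proof.} Take
$\delta g_{ij}=\delta g_{ji}=2a_i^2\chi(t)\cos(Nk_0y^k)$, with $k_0\neq0$
an admissible wave number and all other components zero. The amplitude
$\chi$ is gauge invariant, since a gauge vector with this wave vector does
not depend on $y^i,y^j$. The perturbation is odd under each of the
reflections of $y^i$ and $y^j$, so $\delta\cE^j_i=0$ is the only
non-trivial equation. Put $U=(a_i/a_j)^2\dot\chi$, which is the amplitude
of $\delta\cH^j_i$. Omitting the cosine, we have for spatial $s\ne i,j$
\[
\delta R^{j0}_{i0}=\dot U+(h_i+h_j)U,\qquad
\delta R^{js}_{is}=h_sU+\delta_{sk}\frac{N^2k_0^2a_i^2}{a_j^2a_k^2}\chi .
\]
Then \eqref{lin} gives
\begin{equation}\label{tensor}
F_{ij}\ddot\chi+\Big[(3h_i-h_j)F_{ij}+\sum_sh_sW_{ijs}\Big]\dot\chi
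+\frac{N^2k_0^2}{a_k^2}W_{ijk}\,\chi=0 .
\end{equation}
Lemma 1 applies to $x=(\chi,\dot\chi/N)$, and we take
$I_N=(\chi,\dot\chi)$. \hfill$\Box$

\subsection{Oblique waves}

Let the only non-zero components of ${\bf k}$ be $k_1$ and $k_n$, and put
$\sigma_i=k_i^2/a_i^2$. In the rest of this section the indices $s,s'$ run
over $2,\dots,n-1$. Assume that
\begin{equation}
\eps\equiv F_{1n}\neq0 .
\end{equation}
We introduce vectors in $\R^{n-2}$ and symmetric matrices by
\begin{gather}
X_s=F_{1s},\qquad Z_s=F_{ns},\qquad T_s=W_{1ns},\qquad
Y=\sigma_1X+\sigma_nZ,\label{vec}\\
\Phi_{ss'}=F_{ss'},\qquad S_{ss'}=\sigma_1W_{1ss'}+\sigma_nW_{nss'},\\
\cM=\frac{XZ^{\sf T}+ZX^{\sf T}}{\eps}-\Phi,\qquad
\cG=\frac{YT^{\sf T}+TY^{\sf T}}{\eps}-S .\label{MG}
\end{gather}

\noindent{\bf Lemma 3.} {\em Suppose that at $t_0$ we have $\eps\neq0$,
$\det\cM\ne0$, $h_{s_0}\neq0$ for some $s_0\in\{2,\dots,n-1\}$, and
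$\det(\cG+\lambda^2\cM)=0$ for some $\lambda>0$. Then the solution is
Hadamard unstable at $t_0$.}

\medskip\noindent{\bf Proof.} We look for a diagonal perturbation
$\delta g_{aa}=2g_{aa}\varphi_a(t)\cos(N{\bf k}\cdot y)$ and put
$u_j=\dot\varphi_j-h_j\varphi_0$. The standard formulas for the curvature
of a diagonal metric give the amplitudes
\begin{align}
\delta R^{ij}_{ij}&=h_iu_j+h_ju_i
 +N^2(\sigma_i\varphi_j+\sigma_j\varphi_i),\label{dR1}\\
\delta R^{0j}_{0j}&=\dot u_j+2h_ju_j-\dot h_j\varphi_0
 +N^2\sigma_j\varphi_0 .\label{dR2}
\end{align}
They also give $\delta R^{1c}_{nc}\propto\varphi_c$ for $c\neq1,n$, and
$\delta R^{0j}_{ij}\propto u_j+(h_j-h_i)\varphi_j$ for $i=1,n$ and
$j\ne i$, with factors independent of $c$ and $j$, respectively.

The off-diagonal components of $\delta\cE$ with an index $s$ vanish by the
reflection of $y^s$. By \eqref{lin}, the remaining off-diagonal equations
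are
\begin{gather}
\eps\varphi_0+T\cdot\varphi=0,\label{off1}\\
\sum_jF_{ij}\big[u_j+(h_j-h_i)\varphi_j\big]=0,\qquad i=1,n,\label{off2}
\end{gather}
where $\varphi=(\varphi_s)\in\R^{n-2}$. Let $\xi_i=\sum_jF_{ij}\varphi_j$
for $i=1,n$. We solve \eqref{off1} and use $\varphi,\xi_1,\xi_n$ as the
unknowns:
\begin{equation}\label{subst}
\varphi_0=-\frac{T\cdot\varphi}{\eps},\qquad
\varphi_1=\frac{\xi_n-Z\cdot\varphi}{\eps},\qquad
\varphi_n=\frac{\xi_1-X\cdot\varphi}{\eps}.
\end{equation}
Eqs.~\eqref{off2} express $\dot\xi_1,\dot\xi_n$ linearly through
$\varphi,\xi_1,\xi_n$, with smooth coefficients independent of $N$.

Below, dots stand for linear combinations of
$\dot\varphi,\varphi,\xi_1,\xi_n$ with coefficients of the same kind. By
\eqref{off2}, $\ddot\xi_1$ and $\ddot\xi_n$ are such combinations. From
\eqref{lin}, \eqref{dR1} and \eqref{dR2},
\begin{align}
\delta\cE^0_0&=N^2(\sigma_1\xi_1+\sigma_n\xi_n)+\dots,\label{E00}\\
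\delta\cE^s_s&=\sum_jF_{sj}\ddot\varphi_j
+N^2\big[Y_s\varphi_0+(S\varphi)_s
+T_s(\sigma_1\varphi_n+\sigma_n\varphi_1)\big]+\dots
\end{align}
We impose the equations $\delta\cE^s_s=(T_s/\eps)\,\delta\cE^0_0$. After
the substitution \eqref{subst} the terms $N^2\xi_i$ cancel, and we are
left with
\begin{equation}\label{wave}
\cM\ddot\varphi+N^2\cG\varphi=\dots
\end{equation}
Eqs.~\eqref{off2} and \eqref{wave} form a closed system for
$x=(\varphi,\dot\varphi/N,\xi_1,\xi_n)$ of the type considered in
Lemma 1. The required eigenvector is
$x_*=(\varphi_*,\lambda\varphi_*,0,0)$, where
$(\cG+\lambda^2\cM)\varphi_*=0$ at $t_0$.

Let us check the remaining field equations. On solutions of this system
$\delta\cE^a_b$ is diagonal. The components $1$ and $n$ of the linearized
Bianchi identity give $\delta\cE^1_1=\delta\cE^n_n=0$, because
$k_1k_n\neq0$. Its time component gives
\[
\frac{d}{dt}\delta\cE^0_0+K\,\delta\cE^0_0=\sum_sh_s\,\delta\cE^s_s
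=\frac1\eps\Big(\sum_sh_sT_s\Big)\delta\cE^0_0 .
\]
So all the linearized equations hold provided that
$\delta\cE^0_0(t_0)=0$. At $t_0$ we take $\varphi=\varphi_*$,
$\dot\varphi=N\lambda\varphi_*$, $\xi_1=0$, and solve this constraint for
$\xi_n$. By \eqref{E00}, $\xi_n(t_0)=O(1/N)$. Thus $x_N(t_0)\to x_*$ and
$|x_N(t)|\ge ce^{cN(t-t_0)}$.

Finally, we show that the growth is not a gauge effect. A gauge vector
with the same wave vector and time component $\vartheta$ changes
$\varphi_0$ by $\dot\vartheta$, $\varphi_s$ by $h_s\vartheta$, and hence
$u_s$ by $\dot h_s\vartheta$. Therefore the quantities
\begin{equation}
I_s=u_s-\dot h_s\,\varphi_{s_0}/h_{s_0}
\end{equation}
are gauge invariant. This definition and \eqref{off2} form a linear
first-order system for $(\varphi,\xi_1,\xi_n)$ with the source $I=(I_s)$,
with bounded initial data and with coefficients independent of $N$.
Gronwall's inequality gives $|x_N(t)|\le C(1+\max_{[t_0,t]}|I|)$, and
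\eqref{Had} follows. \hfill$\Box$

\subsection{The neighbourhood of an anisotropic fixed point}

{\bf Proposition 5.} {\em Let $v$ be an anisotropic fixed point of a
Lovelock model obeying \eqref{K} and\/ {\rm R}. Suppose that\/ {\rm W}
holds or that $v=(H,\dots,H,0,\dots,0)$ up to a permutation; in the EGB
model this is automatic. Then there is $\delta_0>0$ such that every
solution to \eqref{con}, \eqref{dyn} with
\[
0<|h(t_0)-v|<\delta_0
\]
is Hadamard unstable at $t_0$. In particular, every non-constant solution
which tends to $v$ as $t\to+\infty$ is Hadamard unstable at all
sufficiently late times.}

\medskip\noindent{\bf Proof.} The remark on the EGB model is
Proposition 2. The last assertion follows from the first, since by
\eqref{pi} a non-constant solution does not reach $v$ in finite time.

Put $\delta=|h(t_0)-v|$. Due to R, $\dot h$ is an analytic function of $h$
which vanishes at $v$. Hence $W_{abc}=W_{abc}(v)+O(\delta)$ at $t_0$. We
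take $\delta_0$ so small that the non-zero numbers $W_{abc}(v)$ keep their
signs. By Lemma 2 we may assume that at $t_0$
\begin{equation}\label{star}
F_{ij}W_{ijk}\ge0\qquad\text{for all }i,j,k .
\end{equation}
We are free to reverse the overall sign of the action, and hence of $F$
and $W$. In Steps 1--3 the restriction W is assumed.

\smallskip\noindent{\em Step 1. Signs.}
Let $i\in A$ and $j\in B$ belong to different blocks, and let $p_i\ne p_j$
at $t_0$, so that $F_{ij}\neq0$. Take $i'\in A$, $i'\neq i$. Since
$W_{ii'j}\neq0$, the inequalities \eqref{star} for the pairs $(i,i')$ and
$(i,j)$ show that $f_A$ has the sign of $F_{ij}$. The same is true of
$f_B$. Such a pair $i,j$ exists by \eqref{dpi}, and any index from a third
block forms such a pair with $i$ or with $j$. So all the $f_A$ have the
same sign, which we take to be positive. It follows that $F_{ij}\ge0$ for
all $i,j$.

By \eqref{pp}, $v_i>v_j$ now implies $p_i\le p_j$. Thus we can number the
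coordinates so that
\[
v_1=\max_iv_i,\quad p_1=\min_ip_i,\qquad
v_n=\min_iv_i,\quad p_n=\max_ip_i .
\]
Then \eqref{pp} and \eqref{dpi} give, for $\eps=F_{1n}$,
\begin{equation}\label{eps}
\eps>0,\qquad \delta=O(\eps),\qquad \eps=O(\delta).
\end{equation}
From \eqref{star} and W we also get $T_s(v)>0$ for all $s$. Further, let
$s\neq s'$ lie in one block. Then $W_{1ss'}(v)\ge0$ and
$W_{nss'}(v)\ge0$. At least one of these two numbers is positive, because
the block cannot contain both $1$ and $n$.

\smallskip\noindent{\em Step 2. Choice of the wave vector.}
In this step all the quantities are evaluated at $v$. Let $r\ge2$ be the
number of blocks. Each of them meets $\{2,\dots,n-1\}$. Denote by
$\mathcal U\subset\R^{n-2}$ the $r$-dimensional space of vectors which are
constant on the blocks. It contains $X,Z,T$, the vector
${\bf 1}=(1,\dots,1)$ and the vector $w=(v_2,\dots,v_{n-1})$.

The sum rule \eqref{sum} for the pair $(1,n)$ reads $T\cdot w=0$. As all
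$T_s>0$, we conclude that $v_1>0>v_n$. The vector $X$ is positive on the
block of the index $1$ and zero elsewhere, and similarly for $Z$ and $n$.
Hence $X\cdot w>0>Z\cdot w$. We choose $k_1,k_n$ so that at $t_0$
\begin{equation}\label{sigma}
\sigma_1=\frac1{X\cdot w},\qquad \sigma_n=-\frac1{Z\cdot w} .
\end{equation}
Then $Y\cdot w=0$. The sum rule for the pairs $(1,s)$ and $(n,s)$ gives
\[
Sw=\sigma_1(K-2v_1)X+\sigma_n(K-2v_n)Z-(\sigma_1v_n+\sigma_nv_1)T,
\]
and therefore
\begin{equation}\label{key}
-\,w\cdot Sw=2(v_1-v_n)>0 .
\end{equation}

By permutation symmetry, $S$ and $\Phi$ preserve $\mathcal U$ and
$\mathcal U^\perp$. The space $\mathcal U^\perp$ is spanned by vectors
which are supported in one block $A$ and have zero sum. On such vectors
$-\Phi$ acts as the number $f_A>0$, and $-S$ acts as the number
$\sigma_1W_{1ss'}+\sigma_nW_{nss'}>0$, where $s\neq s'$ lie in $A$. Thus
$-\Phi$ is positive definite on $\mathcal U^\perp$, and by \eqref{key}
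$-S$ is positive definite on $\mathcal U^\perp\oplus\R w$.

Let $\mathcal U_0\subset\mathcal U$ be the $(r-2)$-dimensional space of
vectors vanishing on the blocks of $1$ and $n$. It is orthogonal to $X$
and $Z$, and $\Phi$ is positive definite on it by Proposition 1.

\smallskip\noindent{\em Step 3. Comparison of signatures.}
We need the following observation. Let vectors $P,Q$ and a symmetric
matrix $B$ differ by $O(\eps)$ from fixed $P_0,Q_0,B_0$. Suppose that a
subspace $\cV$ is orthogonal to $P_0$ and $Q_0$, that $B_0$ is positive
definite on $\cV$, and that $(P_0\cdot z)(Q_0\cdot z)>0$ for some vector
$z$. Then for small $\eps>0$ the form
\[
\frac2\eps(P\cdot\varphi)(Q\cdot\varphi)+\varphi\cdot B\varphi
\]
is positive definite on $\cV\oplus\R z$. Indeed, for $\varphi=\psi+xz$
with $\psi\in\cV$ it is at least
$c\,x^2/\eps+c|\psi|^2-C|x||\psi|$, where $c,C>0$ do not depend on $\eps$.

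By \eqref{eps} and Step 2, the observation applies to the matrices
\eqref{MG} at $t_0$ in three ways:
\[
\begin{array}{c|ccc|c|c|c}
\text{form}&P&Q&B&\cV&z&\dim(\cV\oplus\R z)\\ \hline
\cM&X&Z&-\Phi&\mathcal U^\perp&{\bf 1}&n-r-1\\
-\cM&X&-Z&\Phi&\mathcal U_0&w&r-1\\
\cG&Y&T&-S&\mathcal U^\perp\oplus\R w&{\bf 1}&n-r
\end{array}
\]
The first two dimensions add up to $n-2$. So $\cM$ is invertible and has
exactly $n-r-1$ positive eigenvalues, whereas $\cG$ has at least $n-r$.
The $(n-r)$-th largest eigenvalue of $\cG+\lambda^2\cM$ is therefore
positive at $\lambda=0$ and negative for large $\lambda$. It vanishes at
some $\lambda>0$. Lemma 3, with $s_0$ in the block of the index $1$, gives
the instability.

There are finitely many numberings of the coordinates, so one $\delta_0$
serves for all solutions. The positivity in the last line of the table
survives a rescaling and a small change of $(k_1,k_n)$. Hence ${\bf k}$
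can be made compatible with any periodicity of the coordinates.

\smallskip\noindent{\em Step 4. The case $v=(H,\dots,H,0,\dots,0)$.}
We show that here \eqref{star} is impossible. At $v$ we have
$\kappa_{ab}=H^2$ for $a,b\le m$ and $\kappa_{ab}=0$ otherwise. So for
distinct indices $W_{abc}(v)$ depends only on how many of them exceed $m$:
\[
W_{\mu\nu\beta}(v)=F_{\mu\beta}(v)=0,\qquad
W_{\mu\beta\gamma}(v)=F_{\beta\gamma}(v)\equiv\tilde f\neq0 .
\]
Take $\tilde f>0$. Then \eqref{star} implies $F_{\mu\beta}\ge0$ at $t_0$.
Let $\eps=F_{1n}$ be the largest of these numbers. By \eqref{pp} and
\eqref{dpi}, the relations \eqref{eps} hold again.

The derivative $\partial E/\partial h_i=\sum_jF_{ij}h_j$ at $v$ is a
non-zero constant for $i\le m$ and is zero for $i>m$. So the constraint
gives $\sum_\mu(h_\mu-H)=O(\eps^2)$. Differentiating \eqref{pp}, we find
$\partial F_{\mu n}/\partial h_\beta=\tilde f/H$ at $v$ for $m<\beta<n$.
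The derivatives $\partial F_{\mu n}/\partial h_\nu$ at $v$ are the same
for all $\nu\ne\mu$. With $\zeta=\sum_{m<\beta<n}h_\beta$ we obtain
\[
\sum_{\mu=1}^mF_{\mu n}=\frac{m\tilde f\zeta}{H}+O(\eps^2).
\]
On the other hand, \eqref{EE} for the pair $(1,n)$ and the field equations
give
\[
H\eps+H\sum_{\mu=2}^mW_{1n\mu}+\tilde f\zeta=O(\eps^2).
\]
Eliminating $\zeta$, we arrive at
\begin{equation}
\sum_{\mu=2}^mW_{1n\mu}=-\eps-\frac1m\sum_{\mu=1}^mF_{\mu n}+O(\eps^2)<0 .
\end{equation}
Thus $F_{1n}W_{1n\mu}<0$ for some $\mu$, contrary to \eqref{star}. This
completes the proof. \hfill$\Box$

\section{Examples}

In Subsections 5.2--5.5 the model is the EGB one, and the fixed points
obey R and $K(v)>0$. All of them are therefore attractors in the class
\eqref{diag}.

\subsection{Isotropic solution}

For $v=(H,\dots,H)$ all $\kappa_{ab}$ equal $H^2$. So all $W_{abc}$ with
distinct indices equal $F_{12}(v)$, which is non-zero under R. Up to this
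factor, eqs.~\eqref{lin} are the linearized Einstein equations on de
Sitter space, and no Hadamard instability occurs. In particular,
\eqref{MG} gives $\cG=(\sigma_1+\sigma_n)\cM$, i.e.\ the oblique waves
move with the speed of light.

\subsection{Solutions with two Hubble-like parameters}

For the ansatz \eqref{two}, eq.~\eqref{FGB} and $F_{\mu\beta}=0$ give
\begin{align}
F_{\mu\nu}&=4\alpha(\tH-H)\,[(m-2)H+(l-1)\tH],\\
F_{\beta\gamma}&=4\alpha(H-\tH)\,[(m-1)H+(l-2)\tH].
\end{align}
By \eqref{tensor} and \eqref{Wtwo}, a wave $\delta g_{\mu\nu}$ running
along the second factor has the squared speed
\begin{equation}\label{c2}
c_*^2=\frac{W_{\mu\nu\beta}}{F_{\mu\nu}}
=\frac{(l-1)\tH}{(m-2)H+(l-1)\tH}.
\end{equation}
For $m\ge3$ the squared speed along the first factor is
$1+l\,c_*^2/(l-1)$, by \eqref{WGB}. For $m=3$ this agrees with eq.~(5.11)
of \cite{DL}. The four stable anisotropic examples with $\Lambda=0$ in
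\cite{Iv} give
\[
\begin{array}{c|cccc}
(m,l)&(3,2)&(3,3)&(11,16)&(15,6)\\ \hline
\tH/H&\approx-0.722&(\sqrt5-3)/2&-1/2&-2\\
c_*^2&\approx-2.6&-1-\sqrt5&-5&-10/3
\end{array}
\]
By Lemma 2, in these cases the exponential solution itself is Hadamard
unstable as well.

\subsection{Solutions for which oblique waves are needed}

Let $H>\tH$ and
\begin{equation}\label{good}
(m-2)H+(l-1)\tH<0<(m-1)H+(l-2)\tH .
\end{equation}
For $m=3$ this is the range \eqref{window}. Here $H>0>\tH$. The equation
$F_{\mu\beta}=0$ can be written as
\[
(m-1)H[(m-2)H+(l-1)\tH]+(l-1)\tH[(m-1)H+(l-2)\tH]=-\frac1{2\alpha},
\]
so $\alpha>0$. Thus $F_{\mu\nu}$, $F_{\beta\gamma}$ and all $W_{ijk}$ with
distinct indices are positive at $v$. The nearby solutions with all
$F_{\mu\beta}>0$ form a non-empty open set, on which every wave
\eqref{tensor} has positive kinetic and gradient terms. Their instability
is detected by the oblique waves.

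For $m=l=2$ this can be seen directly. Take a nearby solution with
$h_1=h_2$ and $h_3=h_4$, and put $f=F_{12}$, $\tilde f=F_{34}$. Then
$X=(f,\eps)$ and $Z=(\eps,\tilde f)$, while $T=(T_2,T_3)$ equals
$(f,\tilde f)$ at $v$. So we can choose $\sigma_1,\sigma_4$ close to $1$
with $Y=T$. Putting $b=\sigma_1T_2+\sigma_4T_3>0$, we get
\[
\cM=\begin{pmatrix}2f&f\tilde f/\eps\\ f\tilde f/\eps&2\tilde f\end{pmatrix},
\qquad
\cG=\frac2\eps\,TT^{\sf T}-\begin{pmatrix}0&b\\ b&0\end{pmatrix}.
\]
For small $\eps>0$ we have $\det\cM<0$ and
$\det\cG=4bT_2T_3/\eps-b^2>0$. Hence $\det(\cG+\lambda^2\cM)$ has a
positive root and Lemma 3 applies. For small $\eps<0$ we have
$F_{14}W_{142}<0$ and Lemma 2 applies.

\subsection{Solutions with three Hubble-like parameters}

Let $v_i<v_j<v_k$, and let $j'\neq j$ belong to the block of $j$. From
\eqref{FGB}, \eqref{three} and $F_{ij}=0$ we find
\begin{equation}
F_{jj'}=4\alpha(v_i-v_j)(v_k-v_j)<0,\qquad W_{jj'k}>0 .
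\end{equation}
So every exponential solution with three different Hubble-like parameters,
e.g.\ any of the stable solutions of \cite{EI2}, is itself Hadamard
unstable.

\subsection{Solutions with zero variation of $G$}

The effective gravitational constant $G$ of an expanding $3$-space is
constant if $v_1=v_2=v_3=H>0$ and $\sum_{i>3}v_i=0$ \cite{Iv,EI1}. Such
solutions are anisotropic, so Propositions 4 and 5 apply to all of them.
If there are two blocks and $m>3$, then $l\tH=-(m-3)H<0$, and \eqref{c2}
becomes $c_*^2=(l-1)\tH/(H-\tH)<0$. Together with Subsection 5.4, this
shows that the exponential solution itself is Hadamard unstable, except
possibly for $v=(H,H,H,0,\dots,0)$.

\section{Conclusions}

We have studied exponential solutions with $K(v)\neq0$ in the EGB and
Lovelock models for three classes of perturbations.

For diagonal homogeneous metrics, the linear criterion of \cite{Iv} was
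extended to a necessary and sufficient condition of non-linear stability
in all Lovelock models (Proposition 3). For non-diagonal metrics, only the
expanding isotropic solutions obeying R are stable (Proposition 4).

For inhomogeneous perturbations, we have proved that in the EGB model each
anisotropic attractor is surrounded by solutions on which short waves grow
arbitrarily fast (Proposition 5). No choice of $n$, $\alpha$, $\Lambda$ or
of the dimensions of the factor spaces avoids this. Thus the approach to
an anisotropic exponential regime of this kind cannot be described by a
linearly well-posed Cauchy problem on the slices $t={\rm const}$.

Proposition 5 concerns the linearized equations, with the action
\eqref{action} taken as exact at all wavelengths. It does not cover curved
factor spaces, solutions with $K(v)=0$, or those fixed points of cubic and
higher models which violate W and are not of the form
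$(H,\dots,H,0,\dots,0)$.

\end{document}
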